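\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bQ{\mathbf{Q}}
\def\dd{\,\mathrm{d}}
\def\uxi{\underline{\xi}}

\begin{document}
\title[Subcritical branching killed L\'evy processes]{Subcritical branching killed L\'evy processes with an arbitrary spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a subcritical branching L\'evy process whose particles are killed when they leave $(0,\infty)$. We assume only that the spatial motion is able to move upwards. We prove that the survival probability is comparable with the expected population size if and only if the offspring law satisfies the $L\log L$ condition. We identify the limit of their ratio and prove a Yaglom-type theorem for the whole point process. The main tool is a conditioned limit theorem that needs no regularity assumption: whenever the probability that a L\'evy process $\xi$ stays positive has a positive, finite exponential rate of decay, it is asymptotic to a constant times $\bP_0(\xi_t>0)/t$, and $\xi$ has a Yaglom limit (up to periodicity in the lattice case). We also obtain exact asymptotics for offspring laws that violate the $L\log L$ condition.
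\end{abstract}
\subjclass[2020]{Primary: 60J80; Secondary: 60G51}
\keywords{Branching killed L\'evy process, survival probability, Yaglom limit, ratio limit theorem, Wiener--Hopf factorization}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $\xi$ be a L\'evy process on $\R$, with law $\bP_x$ when it starts from $x$. In a branching L\'evy process, one ancestor starts from $x$ and moves as $\xi$. Each particle lives for an independent exponential time of rate $\beta>0$. With probability $p_k$ it leaves $k$ children at its place of death, and they evolve independently by the same rules. We write $\P_x$ for the law of this system, $\mathcal N_t$ for the set of particles alive at time $t$, and $X_v(s)$ for the position of $v$, or of its ancestor, at time $s$. Put
\[
Z_t:=\sum_{v\in\mathcal N_t}\delta_{X_v(t)},\qquad
Z^0_t:=\sum_{v\in\mathcal N_t}1_{\{\inf_{s\le t}X_v(s)>0\}}\delta_{X_v(t)} .
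\]
The process $Z^0$ is the \emph{branching killed L\'evy process}. Let $\widetilde\zeta$ and $\zeta$ be the extinction times of $Z$ and $Z^0$, and let $M_t$ be the largest atom of $Z^0_t$. Throughout, $m:=\sum_k kp_k<1$ and $\alpha:=\beta(1-m)$.

Hou, Ren, Song and Zhu \cite{HRSZ} found the asymptotics of $\P_x(\zeta>t)$ and of $M_t$ for Brownian motion with drift, under the condition
\begin{equation}\label{LlogL}
\sum_{k\ge1}k(\log k)p_k<\infty .
\end{equation}
They observed that the survival probability is then proportional to the expected population size. Ren, Song and Zhu \cite{RSZ} extended these asymptotics to L\'evy processes with a finite moment of order $2+\delta$. When the mean is negative, they also require a non-lattice law and a Laplace exponent that attains its minimum in the interior of its domain. Their paper is our starting point. The critical case is treated in \cite{HRS}. Later work on the subcritical case \cite{HZ,Hou} concerns the all-time maximum of branching random walks, which we do not study here.

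The hypotheses of \cite{RSZ} are used to prove a conditioned limit theorem for a single particle, following Grama and Xiao \cite{GX}. For negative drift, such theorems go back to Iglehart \cite{Ig}. They are known for several classes of processes with Cram\'er-type or regular tails; see Bertoin and Doney \cite{BD} and Kyprianou and Palmowski \cite{KP}. Denisov and Shneer \cite{DS} proved that the probability of staying positive is asymptotic to a multiple of $\bP_0(\xi_t\ge0)/t$, \emph{provided} that this function is convolution equivalent and that $\bP_0(\xi_t\ge 0)/\bP_0(\xi_t\ge y)$ has an exponential limit. They verify these provisos class by class.

We show that no such proviso is needed when the decay is exponential. This allows us to remove the hypotheses of \cite{RSZ} on the motion. We then show that \eqref{LlogL} is necessary, and study what happens when it fails.

\subsection{Main results}

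Our only standing assumption on the motion is that
\[
-\xi\text{ is not a subordinator (in particular, }\xi\text{ is not constant).}
\]
Let $\uxi_t:=\inf_{s\le t}\xi_s$ and $\tau:=\inf\{t\ge0:\uxi_t\le0\}$. For $x>0$ put
\[
p(x,t):=\bP_x(\tau>t),\qquad u(x,t):=\P_x(\zeta>t),\qquad g(t):=\P_0(\widetilde\zeta>t).
\]
By the many-to-one formula, $\E_xZ_t^0(\R)=e^{-\alpha t}p(x,t)$. Let $f(s):=\sum_kp_ks^k$ and $\Phi(v):=\beta(f(1-v)-(1-v))$. Then $\Phi(v)=(\alpha+\varphi(v))v$ on $[0,1]$, where
\begin{equation}\label{phi}
\varphi(v)=\beta\sum_{k\ge1}p_k\sum_{i=0}^{k-1}\bigl(1-(1-v)^i\bigr).
\end{equation}
The function $\varphi$ is continuous and non-decreasing, and $\varphi(0)=0$. Since $g'=-\Phi(g)$, we have $e^{-\beta t}\le g(t)\le e^{-\alpha t}$ and
\[
e^{\alpha t}g(t)=e^{-\int_0^t\varphi(g(s))\dd s}\downarrow C_{sub}\in[0,1].
\]
It is classical \cite{AH} that \eqref{LlogL} is equivalent to $C_{sub}>0$, and hence to $\int_0^\infty\varphi(e^{-s})\dd s<\infty$.

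Let $\Psi(\lambda):=\log\bE_0e^{\lambda\xi_1}\in(-\infty,\infty]$. This function is convex and lower semicontinuous, and it tends to $\infty$ as $\lambda\to\infty$. Define
\[
\gamma:=-\min_{\lambda\ge0}\Psi(\lambda)\in[0,\infty).
\]
Thus $\gamma>0$ exactly when $\xi_1$ has a finite exponential moment of some positive order and a negative (possibly infinite) mean. In that case the minimum is attained at a unique $\lambda_*>0$, \emph{which may be the endpoint of the domain of $\Psi$}. We then define $\bQ_x$ by the density $e^{\lambda_*(\xi_t-x)+\gamma t}$ with respect to $\bP_x$ on $\sigma(\xi_s:s\le t)$, and write $\bQ_x[\,\cdot\,]$ for expectation.

Suppose $\xi$ is not deterministic, and let $\G$ be the closed group generated by the differences of points in the support of $\xi_1$. There are two cases.
\begin{itemize}
\item \emph{Non-lattice:} $\G=\R$. We put $h=1$ and $d=0$, and let $\ell_z$ be Lebesgue measure for every $z$.
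\item \emph{Lattice:} $\G=h\Z$. Then $\xi_t-dt$ is a compound Poisson process with jumps in $h\Z$, for some $d\in\R$. We let $\ell_z$ be $h$ times counting measure on $z+h\Z$.
\end{itemize}
When $\gamma>0$, we shall see that
\begin{equation}\label{Gamma}
\int_0^\infty\bQ_0(-\uxi_s<x,\ \xi_s-\uxi_s<y)\dd s=V(x)\widehat V(y),\qquad x,y>0,
\end{equation}
for finite positive functions $V$ and $\widehat V$ with $V(1)=1$. We shall also see that
\[
\pi_z(\mathrm dy):=I(z)^{-1}e^{-\lambda_*y}\widehat V(y)1_{\{y>0\}}\ell_z(\mathrm dy)
\]
is a probability measure for a suitable $I(z)\in(0,\infty)$. In the non-lattice case we write simply $\pi$ and $I$.

Our first result concerns the ratio
\[
\varrho(x,t):=\frac{\P_x(\zeta>t)}{e^{-\alpha t}\bP_x(\tau>t)} .
\]

\begin{theorem}\label{T1}
Let $x>0$ and $t\to\infty$.
\begin{enumerate}
\item If \eqref{LlogL} fails, then $\varrho(x,t)\to0$, uniformly in $x$.
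\item If \eqref{LlogL} holds and $\gamma=0$, then $\varrho(x,t)\to C_{sub}$.
\item If \eqref{LlogL} holds, $\gamma>0$ and $\xi$ is non-lattice, then
\[
\varrho(x,t)\to C_*:=\lim_{N\to\infty}e^{(\alpha+\gamma)N}\int u(y,N)\,\pi(\mathrm dy)\in[C_{sub},1],
\]
and
\[
\P_x(\zeta>t)\sim C_*\lambda_*I\,e^{\lambda_*x}V(x)\,e^{-\alpha t}\,\frac{\bP_0(\xi_t>0)}{t}.
\]
\item If \eqref{LlogL} holds, $\gamma>0$ and $\xi$ is lattice, then $\varrho(x,t)-C_*(x+dt)\to0$ for an $h$-periodic function $C_*:\R\to[C_{sub},1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{RSZ}, inserting the known asymptotics of $p(x,t)$ in parts (2) and (3) gives \cite[Theorem 1.1]{RSZ}. Part (2) also covers every oscillating process, every process drifting to $+\infty$, and every process with negative drift and a heavy right tail. Part (3) covers the case where $\lambda_*$ is a boundary point, however irregular the tails are.
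\end{remark}

The second result describes the population given survival. It extends \cite[Theorem 1.2 and Corollary 1.3]{RSZ}.

\begin{theorem}\label{T2}
Assume \eqref{LlogL}. Let $x>0$ and $t\to\infty$.
\begin{enumerate}
\item Suppose $\gamma=0$, and let $a_t\in\R$ and $b_t\to\infty$. If $(\xi_t-a_t)/b_t$ converges in law under $\bP_x(\,\cdot\,|\tau>t)$, then $(M_t-a_t)/b_t$ converges to the same limit under $\P_x(\,\cdot\,|\zeta>t)$. Moreover, the conditional law of $Z^0_t$ seen from $M_t$ converges in total variation. Its limit is also the limit law of $Z_t$ seen from its maximum, given $\widetilde\zeta>t$.
\item Suppose $\gamma>0$ and $\xi$ is non-lattice. Then $\P_x(Z_t^0\in\cdot\,|\zeta>t)$ converges weakly to a law on non-zero finite point measures that does not depend on $x$. For each $y\ge0$, $\P_x(M_t>y\,|\zeta>t)$ has a positive limit. In the lattice case the same holds along times at which $x+dt$ is constant modulo $h$, and the limits depend only on that constant.
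\end{enumerate}
\end{theorem}

Under \eqref{LlogL}, Theorem \ref{T1} shows that $u(x,t)$ is of order $g(t)p(x,t)$. One might expect this to hold for every offspring law. Our third result shows that it does not, and gives the correct asymptotics in the three regimes of \cite{RSZ}. Let $G(t)$ be the probability that the underlying Galton--Watson process survives to time $t$ if, in addition, each particle alive at time $s$ is killed at rate $1/(2(1+s))$. That is, $G(t)=U(0)$, where
\begin{equation}\label{ODE}
U'(s)=\Phi(U(s))+\frac{U(s)}{2(1+s)}\quad(0\le s\le t),\qquad U(t)=1 .
\end{equation}

\begin{theorem}\label{T3}
Let $x>0$ and $t\to\infty$. We do not assume \eqref{LlogL}.
\begin{enumerate}
\item If $\xi$ drifts to $+\infty$, then $\P_x(\zeta>t)\sim\bP_x(\tau=\infty)\,g(t)$ for every subcritical offspring law.
\item If $\xi$ has mean zero and finite variance, then for every subcritical offspring law
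\[
\P_x(\zeta>t)\sim\sqrt t\,\bP_x(\tau>t)\,G(t).
\]
If $\sum_{k\ge3}k(\log\log k)p_k<\infty$, then $\sqrt t\,G(t)\sim g(t)$. This moment condition is optimal: whenever $0\le w(k)=o(\log\log k)$, there is a subcritical law with $\sum_kkw(k)p_k<\infty$ and $\limsup_t\sqrt t\,G(t)/g(t)=\infty$.
\item If $\gamma>0$ and \eqref{LlogL} fails, then $u(x,t)/(g(t)p(x,t))\to\infty$.
\item Suppose $\gamma>0$, $\xi$ is non-lattice, and $\xi_1$ has mean zero and finite variance under $\bQ_0$ (as it does when $\lambda_*$ is an interior point). If $\sum_{k\ge1}k\sqrt{\log k}\,p_k<\infty$, then for some $C_*'\in(0,\infty)$ independent of $x$,
\[
\P_x(\zeta>t)\sim C_*'\,\bP_x(\tau>t)\exp\Bigl\{-\alpha t-\int_0^t\varphi\bigl(e^{-(\alpha+\gamma)r}\bigr)\dd r\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
When \eqref{LlogL} fails, we obtain an exact equivalent only in cases (1), (2) and (4). We do not know whether the moment condition in (4) is optimal.
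\end{remark}

\subsection{Proof strategies and organization of the paper}

Section \ref{S2} contains two tools. The first is a convolution identity, obtained by differentiating the Wiener--Hopf factorization. Identities of this type are used for random walks in \cite{EH,VW}. The second is the exchangeability argument behind the classical ratio limit theorems \cite{CE,KO,St66}.

In Section \ref{S3} we prove the conditioned limit theorems. The key step is Lemma \ref{Lbridge}. It states that $a(t)=\bQ_0[e^{-|\xi_t|}]$ always satisfies $a(s)a(t-s)\le Cs^{-1/2}a(t)$ for $s\le t/2$, because a bridge cannot be concentrated at intermediate times. This supplies the subexponential behaviour that is a hypothesis in \cite{DS}.

Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}. There we use the Feynman--Kac formula, and the idea of isolating a final time interval of length $N$, from \cite{HRSZ,RSZ}. Theorem \ref{T3} is proved in Section \ref{S5}.

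The constants $c,C$ may change from line to line and may depend on the fixed starting point $x$. We write $F\asymp H$ if $F/H$ is bounded away from $0$ and $\infty$.

\section{Preliminaries}\label{S2}

Events such as $\{\tau>t\}$ are obtained by monotone limits from events that are increasing in finitely many independent increments. By Harris' inequality \cite{Ha}, any two of them are positively correlated. The standing assumption gives $\bP_0(\xi_r>0)>0$ for all $r>0$ \cite[Theorem 24.11]{Sato}. Hence $\bP_0(\xi_r>0,\uxi_r>-x)>0$ for small $r$, and by iteration for all $r>0$. It follows that $p>0$ and that
\begin{equation}\label{step}
p(x,t+r)\ge c(x,r)\,p(x,t)\quad\text{for all }t\ge0,\text{ with }c(x,r)>0 .
\end{equation}

The next two lemmas apply under $\bP$ and under $\bQ$.

\begin{lemma}\label{LWH}
Under $\bP_0$, let $\mu_t$ be the law of $(\xi_t-\uxi_t,-\uxi_t)$ and $\kappa_t$ the law of $(\xi_t^+,\xi_t^-)$. Then
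\begin{equation}\label{WH1}
t\mu_t=\int_0^t\mu_s*\kappa_{t-s}\dd s .
\end{equation}
Consequently, for $x>0$ and Borel $F\ge0$,
\begin{equation}\label{WH2}
t\,\bE_x[F(\xi_t);\tau>t]=\int_0^t\bE_x\bigl[F(\xi_t);\ \tau>s,\ \uxi_s+\xi_t-\xi_s>0\bigr]\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The Wiener--Hopf factorization \cite[Theorems 45.2 and 45.7]{Sato} holds for every L\'evy process. It says that, at an independent exponential time of rate $q$, the variables $\xi-\uxi$ and $-\uxi$ are independent, with Laplace transforms $\exp\int_0^\infty t^{-1}e^{-qt}\bE_0[e^{-\lambda\xi_t^{\pm}}-1]\dd t$.

Let $\widehat\mu(t)$ and $\widehat\kappa(t)$ be the Laplace transforms of $\mu_t$ and $\kappa_t$ at a fixed point of $(0,\infty)^2$. They are continuous in $t$, and
\[
\int_0^\infty e^{-qt}\widehat\mu(t)\dd t=\frac1q\exp\int_0^\infty e^{-qt}(\widehat\kappa(t)-1)\frac{\mathrm dt}t .
\]
The logarithmic derivative of the right side is $-\int_0^\infty e^{-qt}\widehat\kappa(t)\dd t$. Hence $t\widehat\mu(t)=\int_0^t\widehat\mu(s)\widehat\kappa(t-s)\dd s$, which is \eqref{WH1}. Integrating $(w,z)\mapsto F(x+w-z)1_{\{z<x\}}$ against \eqref{WH1} gives \eqref{WH2}.
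\end{proof}

Let $\mathcal F_L$ be the set of functions $F:\R\to(0,1]$ such that $\log F$ is $L$-Lipschitz. Call $(\delta,b)\in\R^2$ \emph{neutral} if for all $L,\varepsilon>0$ there are $c,t_0>0$ such that
\[
|\bE_0F(\xi_{t+\delta})-\bE_0F(\xi_t+b)|\le\varepsilon\,\bE_0F(\xi_t+b)+e^{-ct},\qquad t\ge t_0,\ F\in\mathcal F_L .
\]

\begin{lemma}\label{Lneutral}
If $\xi$ is not deterministic, then $(\delta,b)$ is neutral whenever $b\in d\delta+\G$.
\end{lemma}

\begin{proof}
Since $\mathcal F_L$ is translation invariant, the neutral pairs form a group. By the Lipschitz property, for each $\delta$ the set of neutral $b$ is closed. It therefore suffices to treat $\delta>0$ and $b$ in the support of $\xi_\delta$. Indeed, taking differences then gives $\{0\}\times\G$, and the general case follows.

Let $\eta>0$, $J=(b-\eta,b+\eta)$ and $q=\bP_0(\xi_\delta\in J)>0$. Cut $[0,t+\delta]$ into $n=\lfloor t/\delta\rfloor+1$ intervals of length $\delta$ and a remainder. Let $S$ be the number of these $n$ intervals on which the increment of $\xi$ lies in $J$. By exchangeability,
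\[
\bE_0\Bigl[F(\xi_{t+\delta})\frac S{nq}\Bigr]=\bE_0F(\xi_t+Y),
\]
where $Y$ is independent of $\xi$ and has the law of $\xi_\delta$ conditioned on $J$. The right side is within a factor $e^{\pm L\eta}$ of $\bE_0F(\xi_t+b)$. By Hoeffding's inequality, the left side differs from $\bE_0F(\xi_{t+\delta})$ by at most $\eta\,\bE_0F(\xi_{t+\delta})+2q^{-1}e^{-2\eta^2q^2n}$. Now take $\eta$ small.
\end{proof}

We shall also use two classical results. The first is the Cram\'er--Chernoff theorem on $\R$, which needs no moment assumption \cite[Section 2.2.1]{DZ}. It gives
\[
n^{-1}\log\bP_0(\xi_n\ge0)\to-\gamma,\qquad
\liminf_n n^{-1}\log\bP_0(|\xi_n|<\varepsilon n)\ge\inf_\R\Psi\quad(\varepsilon>0).
\]
The second is the Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pe}. Write $\mathcal C_\delta(Y):=\sup_z\mathrm{Prob}(z\le Y\le z+\delta)$. Then, for independent $Y_i$ and an absolute constant $C$,
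\begin{equation}\label{KR}
\mathcal C_\delta\Bigl(\sum_iY_i\Bigr)\le C\Bigl(\sum_i(1-\mathcal C_\delta(Y_i))\Bigr)^{-1/2}.
\end{equation}

\section{Conditioned limit theorems for L\'evy processes}\label{S3}

\begin{theorem}\label{T0}
Suppose $\gamma=0$. For all $x,K,s>0$, as $t\to\infty$,
\[
\bP_x(\xi_t\le K\,|\,\tau>t)\to0\qquad\text{and}\qquad p(x,t+s)/p(x,t)\to1 .
\]
\end{theorem}

\begin{proof}
We may assume that $\xi$ is not deterministic. The function $r\mapsto\bP_0(\xi_r>0)$ is positive and lower semicontinuous, so it is bounded below on $[1,2]$. The Cram\'er--Chernoff theorem therefore gives $\bP_0(\xi_t\ge0)\ge e^{-o(t)}$ for real $t$.

For every $J$ we have $\sum_{j=0}^Je^{-|y-jh|}\le C(1_{\{y\ge0\}}+e^{-|y|})$, with $C$ independent of $J$. Put $y=\xi_t$ and use the neutrality of $(0,jh)$. For large $t$ we obtain
\[
(J/2-C)\,\bE_0e^{-|\xi_t|}\le C\,\bP_0(\xi_t\ge0)+O(e^{-ct}).
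\]
Since $J$ is arbitrary, $\bE_0e^{-|\xi_t|}=o(\bP_0(\xi_t\ge0))$. So, given $\varepsilon>0$, there is $R$ such that $\bP_0(-x<\xi_r\le K)\le\varepsilon\bP_0(\xi_r\ge0)$ for $r\ge R$. By \eqref{WH2},
\begin{align*}
t\,\bP_x(\xi_t\le K,\tau>t)&\le\int_0^tp(x,s)\bP_0(-x<\xi_{t-s}\le K)\dd s,\\
t\,p(x,t)&\ge\int_0^tp(x,s)\bP_0(\xi_{t-s}\ge0)\dd s .
\end{align*}
Hence
\[
\bP_x(\xi_t\le K\,|\,\tau>t)\le\varepsilon+\frac{R\,p(x,t-R)}{t\,p(x,t)},
\]
and the last term tends to $0$ by \eqref{step}. Finally, $p(x,t+s)/p(x,t)=\bE_x[p(\xi_t,s)\,|\,\tau>t]$, and $p(y,s)\to1$ as $y\to\infty$.
\end{proof}

In the rest of this section $\gamma>0$. Put
\[
A(t):=h^{-1}\bQ_0(0<\xi_t\le h),\qquad a_\lambda(t):=\bQ_0[e^{-\lambda|\xi_t|}],\qquad a:=a_1 .
\]
Call a Borel function \emph{admissible} if $\xi$ is lattice or if the function is continuous Lebesgue almost everywhere.

\begin{theorem}\label{TL}
Suppose $\gamma>0$. Then \eqref{Gamma} holds, $I(\cdot)$ is bounded away from $0$ and $\infty$, and $A(t+s)/A(t)\to1$ for every $s$. If $x>0$ and $F$ is admissible with $|F(y)|\le e^{\theta y}$ on $(0,\infty)$ for some $\theta<\lambda_*$, then
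\[
\bE_x[F(\xi_t);\tau>t]=\frac{e^{-\gamma t}A(t)}t\Bigl(e^{\lambda_*x}V(x)\,I(x+dt)\int F\dd\pi_{x+dt}+o(1)\Bigr).
\]
In particular, in the non-lattice case $\bP_x(\xi_t\in\cdot\,|\tau>t)$ converges weakly to $\pi$, and
\begin{equation}\label{pasym}
\bP_x(\tau>t)\sim\lambda_*I\,e^{\lambda_*x}V(x)\,\frac{\bP_0(\xi_t>0)}t .
\end{equation}
\end{theorem}

We need two lemmas about the process without killing. The first is a ratio limit theorem in the style of \cite{St66}, with control of the tails.

\begin{lemma}\label{Lratio}
We have $a(t)\ge e^{-o(t)}$, $A(t)\asymp a(t)$ for large $t$, and $A(t+s)/A(t)\to1$ for every $s$. For each $\lambda>0$, $a_\lambda\asymp a$ on $[0,\infty)$. If $H$ is admissible and $|H(y)|\le Ce^{-\lambda|y|}$, then
\begin{equation}\label{loc}
\bQ_0[H(\xi_t)]=A(t)\Bigl(\int H\dd\ell_{dt}+o(1)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $\lambda_*$ minimizes $\Psi$ on all of $\R$. So the Laplace exponent $\Psi(\lambda_*+\cdot)+\gamma$ of $\xi$ under $\bQ$ has infimum $0$. The Cram\'er--Chernoff theorem gives $a(n)\ge e^{-o(n)}$. The function $a$ is continuous and positive, and
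\begin{equation}\label{super}
a(s+t)\ge a(s)a(t).
\end{equation}
Hence $a(t)\ge e^{-o(t)}$, and the error term in the definition of neutrality is $o(a(t))$.

Apply the neutrality of $(0,\pm h)$ repeatedly to the functions $e^{-|\cdot-jh|}$, $j\in\Z$, which all lie in $\mathcal F_1$. For every $\varepsilon>0$ and all large $t$, this gives $\bQ_0[e^{-|\xi_t-jh|}]\le(1+\varepsilon)^{|j|}a(t)$ for all $j$. Therefore, for every $\varepsilon>0$ and all large $t$,
\begin{equation}\label{tail}
\bQ_0(|\xi_t-y|\le1)\le C_\varepsilon e^{\varepsilon|y|}a(t),\qquad y\in\R .
\end{equation}

If $H$ is Lipschitz with compact support, then $(e^{-|\cdot|}+\varepsilon_0H)/2$ belongs to some $\mathcal F_L$ and is at most $e^{-|\cdot|}$, provided $\varepsilon_0$ is small. So for each neutral pair $(\delta,b)$,
\begin{equation}\label{shift}
\bQ_0[H(\xi_{t+\delta})]-\bQ_0[H(\xi_t+b)]=o(a(t)).
\end{equation}
This holds uniformly over functions $H$ with a common Lipschitz constant and support in a common compact set.

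In the non-lattice case, \eqref{tail} and \eqref{shift} show that every vague limit point of $\bQ_0(\xi_t\in\cdot)/a(t)$ is translation invariant and integrates $e^{-|y|}$ to $1$. So the limit is half of Lebesgue measure. By \eqref{shift}, $\bQ_0(\xi_{t+s}\in\cdot)/a(t)$ has the same limit.

In the lattice case, apply \eqref{shift} to tent functions that isolate one lattice point. For fixed $s$ we get $\bQ_0(\xi_{t+s}=y)=hA(t)+o(a(t))$, uniformly over $y\in d(t+s)+h\Z$ in a bounded set.

In both cases \eqref{tail} controls the contribution of large $|y|$. Applying this first to $e^{-|y|}$ gives $A\asymp a$ for large $t$. Then $A(t+s)/A(t)\to1$ and \eqref{loc} follow. Finally, $a_\lambda\asymp a$ holds for large $t$ by \eqref{loc}, and on bounded intervals by continuity.
\end{proof}

\begin{lemma}\label{Lbridge}
There is a constant $C$ such that
\[
a(s)\,a(t-s)\le Cs^{-1/2}a(t),\qquad 0<s\le t/2 .
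\]
\end{lemma}

\begin{proof}
For $s\le1$ use \eqref{super}. Let $1\le s\le t/2$. By independence of increments,
\begin{equation}\label{prod}
a(s)a(t-s)=\bQ_0\bigl[e^{-|\xi_s|-|\xi_t-\xi_s|}\bigr]\le\bQ_0\bigl[e^{-|\xi_s|/2}e^{-|\xi_t|/2}\bigr].
\end{equation}
We claim that there is a $\sigma$-field $\mathcal G$, for which $\xi_t$ is measurable, such that
\[
\bQ_0[e^{-|\xi_s|/2}\,|\,\mathcal G]\le Cs^{-1/2}
\]
outside an event of probability at most $Ce^{-ct}$.

Suppose $\xi=\sigma B+\xi'$, with $\sigma>0$ and $B$ a Brownian motion independent of $\xi'$. Let $\mathcal G$ be generated by $\xi'$ and $B_t$. Given $\mathcal G$, the variable $\xi_s$ is Gaussian with variance at least $\sigma^2s/2$, and the claim follows.

Otherwise, for some $\delta>0$, jumps of absolute size greater than $\delta$ occur at a rate $c_0>0$ under $\bQ$. Let $\xi'$ be $\xi$ with these jumps removed. Let $\mathcal G$ be generated by $\xi'$, the number $n$ of these jumps in $[0,t]$, and their sizes $y_1,\dots,y_n$, listed in uniformly random order. Given $\mathcal G$, the jump times are independent and uniform on $[0,t]$. Thus
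\[
\xi_s=\xi'_s+\sum_{i=1}^ny_i\epsilon_i,
\]
with independent Bernoulli$(s/t)$ variables $\epsilon_i$. By \eqref{KR}, the conditional probability that $\xi_s$ lies in a given interval of length $\delta$ is at most $C(ns/t)^{-1/2}$. Since $n\ge c_0t/2$ outside an event of probability at most $e^{-ct}$, the claim follows again.

By the claim, \eqref{prod} is at most $Cs^{-1/2}a_{1/2}(t)+Ce^{-ct}$. By Lemma \ref{Lratio}, both terms are at most $Cs^{-1/2}a(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
Under $\bQ_0$, write $W_s=\xi_s-\uxi_s$ and $D_s=-\uxi_s$. Fix $\lambda>0$ and put $\mathfrak m(s):=\bQ_0[e^{-\lambda(W_s+D_s)}]\le1$.

\textbf{Step 1: bounds on $\mathfrak m$.} By \eqref{WH1},
\[
t\,\mathfrak m(t)=\int_0^t\mathfrak m(s)a_\lambda(t-s)\dd s .
\]
By Lemma \ref{Lbridge}, for $t\ge2K$,
\begin{equation}\label{conv}
\int_K^t\frac{a(s)}s\,a_\lambda(t-s)\dd s\le Ca(t)\Bigl(\int_K^{t/2}\frac{\mathrm ds}{s^{3/2}}+\frac2t\int_0^{t/2}\frac{\mathrm dr}{r^{1/2}}\Bigr)\le C_1K^{-1/2}a(t),
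\end{equation}
where $C_1$ does not depend on $K$. By \eqref{super}, $\int_0^Ka_\lambda(t-s)\dd s\le C_Ka(t)$. Hence the finite quantity $B(T):=\sup_{t\le T}t\,\mathfrak m(t)/a(t)$ satisfies
\[
B(T)\le B(2K)+C_K+C_1K^{-1/2}B(T).
\]
Taking $K=4C_1^2$ shows that $B$ is bounded. Thus $\mathfrak m(t)\le Ca(t)/t$, and \eqref{conv} gives
\begin{equation}\label{rest}
\int_K^t\mathfrak m(s)a_\lambda(t-s)\dd s\le CK^{-1/2}a(t),\qquad t\ge2K .
\end{equation}
Letting $t\to\infty$ in Lemma \ref{Lbridge}, and using $a\asymp A$ and $A(t-s)\sim A(t)$, we get $a(s)\le Cs^{-1/2}$. Therefore $\int_0^\infty\mathfrak m(s)\dd s<\infty$.

\textbf{Step 2: the functions $V$ and $\widehat V$.} Let $\Gamma(x,y)$ be the left side of \eqref{Gamma}. It is positive by right-continuity of the paths at $0$. By Step 1, $\Gamma(x,y)\le C_\lambda e^{\lambda(x+y)}$ for every $\lambda>0$. If we insert a factor $e^{-qs}$ in the integral, it becomes a function of $x$ times a function of $y$, by the independence in the Wiener--Hopf factorization. Letting $q\to0$ gives $\Gamma(x,y)\Gamma(1,1)=\Gamma(x,1)\Gamma(1,y)$, which proves \eqref{Gamma}. The function $\widehat V$ is positive and non-decreasing, and it grows more slowly than any exponential. Hence $I(\cdot)$ is bounded away from $0$ and $\infty$.

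\textbf{Step 3: the limit.} Let $\lambda=\lambda_*-\theta$ and $H(y)=F(y)e^{-\lambda_*y}1_{\{y>0\}}$. Then
\[
\bE_x[F(\xi_t);\tau>t]=e^{\lambda_*x-\gamma t}\,\bQ_x[H(\xi_t);\tau>t].
\]
By \eqref{WH2},
\[
t\,\bQ_x[H(\xi_t);\tau>t]=\int_0^t\bQ_0\bigl[J_{t-s}(W_s,D_s);D_s<x\bigr]\dd s,
\]
where
\[
J_r(w,z):=\bQ_0[H(x+w-z+\xi_r);\ x-z+\xi_r>0].
\]
For $0\le z<x$ and $w\ge0$ we have $|J_r(w,z)|\le e^{2\lambda x}e^{-\lambda(w+z)}a_\lambda(r)$. So by \eqref{rest}, the range $s>K$ contributes at most $CK^{-1/2}A(t)$.

For fixed $s\le K$ we have $W_s-D_s\in ds+\G$ almost surely. Lemma \ref{Lratio} therefore gives, on $\{D_s<x\}$,
\[
\frac{J_{t-s}(W_s,D_s)}{A(t)}-\int_{(W_s,\infty)}H\dd\ell_{x+dt}\to0 .
\]
The convergence is bounded for $s\le K$, by \eqref{super}. The subtracted integral is at most $Ce^{-\lambda W_s}$ in absolute value, and $\mathfrak m$ is integrable. Letting $t\to\infty$ and then $K\to\infty$, we obtain
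\[
\frac t{A(t)}\,\bQ_x[H(\xi_t);\tau>t]-\int H(y)\,\Gamma(x,y)\,\ell_{x+dt}(\mathrm dy)\to0 .
\]
This is the main assertion. In the non-lattice case, \eqref{loc} gives
\[
\bP_0(\xi_t>0)=e^{-\gamma t}\bQ_0[e^{-\lambda_*\xi_t};\xi_t>0]\sim e^{-\gamma t}A(t)/\lambda_*,
\]
and \eqref{pasym} follows.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S4}

The function $u(x,t)$ is non-decreasing in $x$ and non-increasing in $t$, and $u(x,t)\le g(t)$. For a bounded Borel function $W\ge0$, set
\[
u_W(x,t):=e^{-\alpha t}\,\bE_x\Bigl[e^{-\int_0^tW(\xi_s,t-s)\dd s};\tau>t\Bigr].
\]
The first statement of the next lemma is \cite[Lemma 4.2]{RSZ}. The second will be used in Section \ref{S5}.

\begin{lemma}\label{LFK}
We have $u=u_{\varphi(u)}$. If $W\ge\varphi(u_W)$ on $(0,\infty)\times[0,T]$, then $u_W\le u$ on this set. The same holds with both inequalities reversed.
\end{lemma}

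\begin{proof}
The function $\Theta(v):=\beta v-\Phi(v)=\beta(1-f(1-v))$ is non-decreasing and $\beta$-Lipschitz. Decomposing at the first branching time,
\[
u(x,t)=e^{-\beta t}p(x,t)+\int_0^te^{-\beta s}\,\bE_x[\Theta(u(\xi_s,t-s));\tau>s]\dd s .
\]
The function $u_W$ is the unique bounded solution of the linear equation obtained by replacing $\Theta(u)$ with $(\beta-\alpha-W)u_W$. This gives the first statement. If $W\ge\varphi(u_W)$, then $(\beta-\alpha-W)u_W\le\Theta(u_W)$. Subtracting the two equations and applying Gronwall's lemma to $\sup_x(u_W-u)^+$ gives $u_W\le u$. The reverse case is symmetric.
\end{proof}

In particular,
\begin{equation}\label{crude}
g(t)p(x,t)\le u(x,t)\le e^{-\alpha t}p(x,t).
\end{equation}
By the Markov property, for $0\le N\le t$,
\begin{equation}\label{FKN}
u(x,t)=e^{-\alpha(t-N)}\bE_x\Bigl[e^{-\int_0^{t-N}\varphi(u(\xi_s,t-s))\dd s}u(\xi_{t-N},N);\tau>t-N\Bigr].
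\end{equation}
Put
\[
\eta_N:=\int_N^\infty\varphi(g(s))\dd s,\qquad
\varrho_N(x,t):=\frac{e^{\alpha N}\,\bE_x[u(\xi_{t-N},N);\tau>t-N]}{p(x,t)} .
\]
Under \eqref{LlogL} we have $\eta_N\to0$, and \eqref{FKN} gives
\begin{equation}\label{sand}
e^{-\eta_N}\varrho_N(x,t)\le\varrho(x,t)\le\varrho_N(x,t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Let $\bar\varrho(t):=\sup_x\varrho(x,t)\le1$. By \eqref{FKN}, $\bar\varrho$ is non-increasing. Choose $T>1$ such that the event
\[
E:=\{\xi_s-\xi_0\ge1\text{ for all }s\in[T-1,T]\}
\]
has probability $c>0$. On $E$ we have $u(\xi_s,t+T-s)\ge u(1,t+1)$ for $s\in[T-1,T]$. By Harris' inequality, $\bP_x(E\,|\,\tau>t+T)\ge c$ for all $x>0$. Hence \eqref{FKN} gives
\begin{align*}
\varrho(x,t+T)&\le\bar\varrho(t)\,\bE_x\Bigl[e^{-\int_0^T\varphi(u(\xi_s,t+T-s))\dd s}\,\Big|\,\tau>t+T\Bigr]\\
&\le\bar\varrho(t)\Bigl(1-c\bigl(1-e^{-\varphi(u(1,t+1))}\bigr)\Bigr).
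\end{align*}
By \eqref{step} and \eqref{crude}, $u(1,t)\ge e^{-Ct}$ for $t\ge1$. If \eqref{LlogL} fails, then $\sum_n\varphi(u(1,nT+1))=\infty$, and so $\bar\varrho(nT)\to0$.

(2) We have $u(y,N)\to g(N)$ as $y\to\infty$. So Theorem \ref{T0} gives $\varrho_N(x,t)\to e^{\alpha N}g(N)$ as $t\to\infty$. Now let $N\to\infty$ in \eqref{sand}.

(3) and (4). The function $u(\cdot,N)$ is monotone, hence admissible. By Theorem \ref{TL}, $\varrho_N(x,t)=c_N(x+dt)+o(1)$, where
\[
c_N(z):=e^{(\alpha+\gamma)N}\frac{I(z-dN)}{I(z)}\int u(y,N)\,\pi_{z-dN}(\mathrm dy).
\]
This function is constant in case (3) and $h$-periodic in case (4). For each $z$, there are $x>0$ and a sequence $t\to\infty$ along which $x+dt\in z+\G$. So \eqref{sand} implies $e^{-\eta_N}c_N(z)\le c_{N'}(z)$ for all $N,N'$.

It follows that $c_N(z)$ converges to a limit $C_*(z)$ satisfying $e^{-\eta_N}c_N\le C_*\le c_N$. Since $c_0=1$, we get $C_{sub}\le C_*\le1$ and $c_N\le e^{\eta_0}$. By \eqref{sand},
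\[
\limsup_{t\to\infty}|\varrho(x,t)-C_*(x+dt)|\le e^{\eta_0}\eta_N,
\]
and $N$ is arbitrary. The last formula in (3) follows from \eqref{pasym}.
\end{proof}

Let $\pi^{x,s}:=\bP_x(\xi_s\in\cdot\,|\tau>s)$. Let $\mathcal Y_{t,N}$ be the law of $Z^0_N$ given $\zeta>N$, when the ancestor starts from a point with law $\pi^{x,t-N}$.

\begin{lemma}\label{LTV}
Under \eqref{LlogL}, the total variation distance between $\P_x(Z^0_t\in\cdot\,|\zeta>t)$ and $\mathcal Y_{t,N}$ is at most $2\eta_N$, for all $t\ge N$.
\end{lemma}

\begin{proof}
Let $n$ be the number of particles of $Z^0_{t-N}$ that have descendants in $Z^0_t$. By the many-to-one formula, the expected number of them whose descendants form a configuration in a set $B$ is $(\E_xn)\mathcal Y_{t,N}(B)$. Also $\E_xn=e^{-\alpha t}p(x,t)\varrho_N(x,t)$. So \eqref{sand} reads $e^{-\eta_N}\E_xn\le\P_x(n\ge1)\le\E_xn$.

Both laws in the statement therefore dominate the measure $\P_x(Z_t^0\in\cdot\,,n=1)/\E_xn$. Since $1_{\{n=1\}}\ge2\cdot1_{\{n\ge1\}}-n$, this measure has mass at least $2e^{-\eta_N}-1\ge1-2\eta_N$.
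\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Fix $N$, and let $Y_t$ have law $\pi^{x,t-N}$. By Theorem \ref{T0}, $Y_t\to\infty$ in probability. So the probability that any particle is killed within time $N$, when the ancestor starts from $Y_t$, tends to $0$.

Let $Z'$ be independent of $Y_t$, with law $\P_0(Z_N\in\cdot\,|\widetilde\zeta>N)$. Then $\mathcal Y_{t,N}$ is within $o(1)$, in total variation, of the law of $Z'$ translated by $Y_t$. In the same way, $\pi^{x,t}$ is within $o(1)$ of the law of $Y_t$ plus an independent copy of $\xi_N-\xi_0$. Since $b_t\to\infty$, the first assertion follows from Lemma \ref{LTV}, on letting $t\to\infty$ and then $N\to\infty$.

Let $\mathcal S_N$ be the law of $Z'$ seen from its maximum. The conditional law of $Z^0_t$ seen from $M_t$ is within $2\eta_N+o(1)$ of $\mathcal S_N$. Hence $(\mathcal S_N)$ is Cauchy in total variation, and the second assertion follows.

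(2) Suppose $\xi$ is non-lattice. Let $\Xi$ be a bounded, weakly continuous function of a finite measure. We claim that $z\mapsto\E_z[\Xi(Z^0_N);\zeta>N]$ is continuous outside a countable set. To see this, realize the processes for all $z$ as translates of one process started from $0$. The set of particles present in $Z_N^0$ is then locally constant in $z$, except at the finitely many random points $-\inf_{s\le N}X_v(s)$, $v\in\mathcal N_N$. Only countably many $z$ have positive probability of being such a point. This proves the claim.

By Theorem \ref{TL}, $\mathcal Y_{t,N}$ therefore converges weakly to $\mathcal Y_N:=\P_\pi(Z^0_N\in\cdot\,|\zeta>N)$. By Lemma \ref{LTV}, the total variation distance between $\mathcal Y_N$ and $\mathcal Y_{N'}$ is at most $2\eta_N+2\eta_{N'}$. So $\mathcal Y_N$ converges in total variation, and by the same lemma its limit is the weak limit of $\P_x(Z^0_t\in\cdot\,|\zeta>t)$.

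The same argument applies to the event $\{M_t>y\}$, because $z\mapsto\P_z(M_N>y)$ is monotone. Selecting one particle of $\mathcal N_t$ independently of the motions gives $\P_x(M_t>y)\ge g(t)\bP_x(\xi_t>y,\tau>t)$. So the limit of $\P_x(M_t>y\,|\zeta>t)$ is at least $C_{sub}\,\pi((y,\infty))>0$.

In the lattice case all bounded Borel functions are admissible. The proof is the same along times with $x+dt\in z+h\Z$, with $\pi_{z-dN}$ in place of $\pi$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Fix $x>0$ and write $\bP^t:=\bP_x(\,\cdot\,|\tau>t)$. By the Markov property, $s\mapsto1/p(\xi_s,t-s)$ is a $\bP^t$-supermartingale, and
\begin{equation}\label{inv}
\bE^t\Bigl[\frac1{p(\xi_s,t-s)}\Bigr]=\frac{p(x,s)}{p(x,t)} .
\end{equation}
Let $\nu$ be the finite measure on $(0,1]$ defined by $\nu((0,v])=\varphi(v)$. The $k$th term of \eqref{phi} is at most $\beta kp_k\min(1,kv)$. Hence, for $\omega(y)=\sqrt y$ or $\omega(y)=\log(1+y)$,
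\begin{equation}\label{mom}
\int\omega\Bigl(\log\frac1v\Bigr)\nu(\mathrm dv)=\int_0^\infty\omega'(y)\varphi(e^{-y})\dd y\le C\sum_{k\ge1}kp_k\bigl(1+\omega(\log k)\bigr).
\end{equation}

\begin{lemma}\label{Locc}
For $v\in(0,1]$, let $S_v\subset\R$ be jointly measurable random sets with Lebesgue measure $L_v$. Suppose that $\bP^t(s\in S_v)\le C_0e^{-\alpha|s-s_v|}$ for some deterministic $s_v$. Then $\bE^tL_v\le2C_0/\alpha$. If $\varphi(v_0)\le\alpha/8$, then
\[
\bE^t\exp\Bigl\{2\int_{(0,v_0]}L_v\,\nu(\mathrm dv)\Bigr\}\le1+C_0 .
\]
\end{lemma}

\begin{proof}
The first bound is Fubini's theorem. Among sets of measure $L_v$, the integral of $e^{\alpha|s-s_v|/2}$ is smallest for the interval centred at $s_v$. Therefore
\[
e^{\alpha L_v/4}-1\le\frac\alpha4\int_{S_v}e^{\alpha|s-s_v|/2}\dd s,
\]
and so $\bE^te^{\alpha L_v/4}\le1+C_0$. Now apply Jensen's inequality to the normalized restriction of $\nu$ to $(0,v_0]$.
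\end{proof}

We record some standard estimates.

\begin{lemma}\label{Lstd}
Suppose $\xi$ has mean zero and variance $\sigma^2\in(0,\infty)$. For $y>0$ and $z,s\ge0$,
\begin{align}
p(y,s)&\le C(1+y)(1+s)^{-1/2},\label{e1}\\
\bE_y[(1+\xi_s)^2;\tau>s]&\le C(1+y)^2(1+s)^{1/2},\label{e2}\\
\bP_y(z\le\xi_s\le z+1,\tau>s)&\le C(1+y)(1+z)(1+s)^{-3/2}.\label{e3}
\end{align}
Moreover, $p(x,s)\asymp(1+s)^{-1/2}$ for fixed $x$.
\end{lemma}

\begin{proof}
The bound \eqref{e1} is Kozlov's estimate \cite{Ko} for the random walk $(\xi_n)$. Since $\bE_y\xi_{s\wedge\tau}^2=y^2+\sigma^2\bE_y(s\wedge\tau)$, it implies \eqref{e2}. For \eqref{e3}, split $[0,s]$ into thirds. Apply \eqref{e1} to the first third and to the time reversal of the last, and apply \eqref{KR} to the middle third.

By quasi-left-continuity, $\xi_\tau\le0$ almost surely. So $x=\bE_x\xi_{s\wedge\tau}\le\bE_x[\xi_s;\tau>s]$. The Cauchy--Schwarz inequality and \eqref{e2} now give the lower bound on $p(x,s)$.
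\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (1) and (2)]
Fix $t$. In case (1) put $\kappa=0$ and $U(s)=g(t-s)$. In case (2) put $\kappa=1/2$ and let $U$ solve \eqref{ODE}. In both cases
\begin{equation}\label{Uform}
U(s)=\Bigl(\frac{1+s}{1+t}\Bigr)^\kappa e^{-\alpha(t-s)-\int_s^t\varphi(U(s'))\dd s'} .
\end{equation}
Let $k(r):=\varphi(U(t-r))$ for $r\le t$, and let $\tilde u:=u_k$. Then
\[
\tilde u(\xi_s,t-s)=U(s)R_s,\qquad\text{where }R_s:=\Bigl(\frac{1+t}{1+s}\Bigr)^\kappa p(\xi_s,t-s).
\]
In particular $\tilde u(x,t)=(1+t)^\kappa p(x,t)U(0)$, so we must show that $u(x,t)/\tilde u(x,t)\to1$.

\textbf{Step 1: comparison.} For $W=\max(k,\varphi(\tilde u))$ we have $u_W\le\tilde u$, and hence $W\ge\varphi(u_W)$. For $W=\min(k,\varphi(\tilde u))$ the reverse inequalities hold. Lemma \ref{LFK} gives
\begin{equation}\label{comp}
\bE^te^{-\Delta}\le\frac{u(x,t)}{\tilde u(x,t)}\le\bE^te^{\Delta},\qquad\Delta:=\int_0^t\bigl|\varphi(U(s))-\varphi(U(s)R_s)\bigr|\dd s .
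\end{equation}

\textbf{Step 2: estimates on $R_s$.} We claim that
\begin{equation}\label{Rb}
\sup_{0\le s\le t<\infty}\bE^t[R_s+R_s^{-1}]<\infty .
\end{equation}
In case (1) we have $R_s\le1$, and $\bE^tR_s^{-1}\le1/\bP_x(\tau=\infty)<\infty$ by \eqref{inv}. In case (2), the bound on $R_s^{-1}$ follows from \eqref{inv} and Lemma \ref{Lstd}. For $s\ge t/2$ we have $R_s\le\sqrt2$. For $s\le t/2$, \eqref{e1} and \eqref{e2} give
\[
\bE^tR_s=\Bigl(\frac{1+t}{1+s}\Bigr)^{1/2}\frac{\bE_x[p(\xi_s,t-s)^2;\tau>s]}{p(x,t)}\le C .
\]
This proves \eqref{Rb}.

In both cases $\gamma=0$. By \eqref{inv} and Theorem \ref{T0}, $\bE^t[1/p(\xi_{t-r},r)]\to1$ for each fixed $r$. Since $p\le1$, it follows that $R_{t-r}\to1$ in probability.

\textbf{Step 3: $\Delta$ is negligible.} Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the integral over $[t-N,t]$. Then $\Delta_1\le N\varphi(1)$, and $\Delta_1\to0$ in probability by Step 2.

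Let $S_v$ be the set of $s\in[0,t]$ for which $v$ lies between $U(s)$ and $U(s)R_s$, and let $L_v$ be its measure. For $s\le t-N$ both of these numbers are at most $e^{-\alpha N}$. Hence
\[
\Delta_2\le\int_{(0,e^{-\alpha N}]}L_v\,\nu(\mathrm dv).
\]
Let $s_v$ be the time at which $U$ equals $v$, with $s_v=0$ if $v\le U(0)$. Since $(\log U)'\ge\alpha$, the event $\{s\in S_v\}$ implies $|\log R_s|\ge\alpha|s-s_v|$. By \eqref{Rb}, Lemma \ref{Locc} applies with a constant $C_0$ independent of $t$. Thus $\bE^t\Delta_2\le C\varphi(e^{-\alpha N})$, and $\bE^te^{2\Delta_2}\le C$ for large $N$.

So $\Delta\to0$ in probability, and $e^\Delta$ is bounded in $L^2$. By \eqref{comp}, $u(x,t)\sim\tilde u(x,t)$.

\textbf{Step 4: comparison of $G$ with $g$.} Let $\kappa=1/2$. We have $U(s)\le g(t-s)$, and by \eqref{Uform},
\[
\Lambda(t):=\log\frac{\sqrt{1+t}\,G(t)}{g(t)}=\int_0^t\bigl(\varphi(g(t-s))-\varphi(U(s))\bigr)\dd s .
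\]
The integrand is non-negative, so \eqref{Uform} also gives
\begin{equation}\label{Ug}
1\le\frac{U(s)}{g(t-s)}\sqrt{\frac{1+t}{1+s}}\le e^{\Lambda(t)} .
\end{equation}
Define $r_v\le\alpha^{-1}\log(1/v)$ by $g(r_v)=v$. If $U(t-r)<v\le g(r)$, then $r\le r_v$, and by \eqref{Ug},
\[
2\alpha(r_v-r)\le\log\frac{1+t}{1+t-r}\le\log(1+r_v).
\]
So the set of such $r$ has measure at most $\log(1+r_v)/(2\alpha)$, and its measure tends to $0$ as $t\to\infty$. The $\nu$-integral of this measure is $\Lambda(t)$. If $\sum_kk(\log\log k)p_k<\infty$, then \eqref{mom} and dominated convergence give $\Lambda(t)\to0$.

Now let $w(k)=o(\log\log k)$. Choose increasing integers $k_j$, $j\ge1$, with $\log\log k_j\ge8^j$ and $w(k_j)\le4^{-j}\log\log k_j$. Put $\varepsilon_j=2^j/\log\log k_j$ and $p_{k_j}=\varepsilon_j/k_j$, and give the remaining mass to $0$. Then $m\le1/3$ and $\sum_kkw(k)p_k<\infty$. Define $t_j$ by $g(t_j)=1/k_j$, so that $t_j\ge\beta^{-1}\log k_j$.

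Suppose that $\Lambda(t_j)$ is bounded, and take $t=t_j$. For $0\le s\le(\log t_j)/(4\beta)$ we have
\[
1\le k_jg(t_j-s)\le e^{\beta s}\le t_j^{1/4}.
\]
By \eqref{Ug}, $k_jU(s)\to0$ uniformly in this range. Every term of \eqref{phi} is non-decreasing in $v$. The term $k=k_j$ equals $\beta\varepsilon_j(1-1/k_j)^{k_j}\ge\beta\varepsilon_j/4$ at $v=1/k_j$, and it is at most $\beta\varepsilon_jk_jv$ for all $v$. So for large $j$ the integrand in $\Lambda(t_j)$ is at least $\beta\varepsilon_j/8$ on this range. This gives $\Lambda(t_j)\ge\varepsilon_j(\log t_j)/32\to\infty$, a contradiction.
\end{proof}

In the two remaining proofs we write $u_r:=u(\xi_{t-r},r)$.

\begin{proof}[Proof of Theorem \ref{T3} (3)]
Let $\theta=\lambda_*/2$. By strict convexity, $\Psi(\theta)<-\gamma/2$. So there are $\eta\in(0,1)$ and $\varepsilon>0$ such that
\[
c:=-\bigl(\eta\varepsilon+(1+\eta)\Psi(\theta)+\gamma\bigr)>0 .
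\]
We have $p(y,r)\le e^{\theta y+\Psi(\theta)r}$ and $(1+\eta)\theta<\lambda_*$. Hence Theorem \ref{TL} gives
\[
\limsup_{t\to\infty}\bP^t\bigl(p(\xi_{t-r},r)>e^{-\varepsilon r}\bigr)\le e^{\eta\varepsilon r}\limsup_{t\to\infty}\frac{\bE_x[p(\xi_{t-r},r)^{1+\eta};\tau>t-r]}{p(x,t)}\le Ce^{-cr},
\]
with $C$ independent of $r$. By \eqref{crude}, there is $r_0$ such that for all $r\ge r_0$,
\[
\liminf_{t\to\infty}\bP^t\bigl(u_r\le e^{-(\alpha+\varepsilon)r}\bigr)\ge\tfrac12\qquad\text{and}\qquad g(r)\ge e^{-(\alpha+\varepsilon/2)r}.
\]
By Lemma \ref{LFK},
\[
\frac{u(x,t)}{g(t)p(x,t)}=\bE^t\exp\int_0^t\bigl(\varphi(g(r))-\varphi(u_r)\bigr)\dd r,
\]
and the integrand is non-negative. Jensen's inequality and Fatou's lemma give
\[
\liminf_{t\to\infty}\log\frac{u(x,t)}{g(t)p(x,t)}\ge\frac12\int_{r_0}^\infty\bigl(\varphi(e^{-(\alpha+\varepsilon/2)r})-\varphi(e^{-(\alpha+\varepsilon)r})\bigr)\dd r .
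\]
By Tonelli's theorem, the same integral over $(0,\infty)$ is a positive multiple of $\int\log(1/v)\,\nu(\mathrm dv)=\int_0^\infty\varphi(e^{-s})\dd s$. This is infinite because \eqref{LlogL} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (4)]
Let $b=\alpha+\gamma$ and $r_v=b^{-1}\log(1/v)$. By \eqref{mom},
\begin{equation}\label{sq}
\int\sqrt{1+r_v}\,\nu(\mathrm dv)<\infty .
\end{equation}
Hence $\varphi(e^{-\alpha r})\le C(1+r)^{-1/2}$ and $g(r)\ge e^{-\alpha r-C\sqrt r}$. Stone's local limit theorem \cite{St65} gives $A(t)\asymp t^{-1/2}$ for large $t$. So, by Theorem \ref{TL},
\begin{equation}\label{p32}
p(x,t)\asymp e^{-\gamma t}(1+t)^{-3/2}.
\end{equation}
Lemma \ref{Lstd} applies under $\bQ$ to both $\xi$ and $-\xi$.

\textbf{Step 1: the position near the end.} We claim that
\begin{equation}\label{pos}
\bE^t\xi_{t-r}\le C\sqrt{1+r},\qquad0\le r\le t .
\end{equation}
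Put $H(y):=\bQ_y[e^{-\lambda_*\xi_r};\tau>r]$. By \eqref{p32},
\[
\bE^t\xi_{t-r}\le C(1+t)^{3/2}\,\bQ_x[\xi_{t-r}H(\xi_{t-r});\tau>t-r].
\]
If $r\ge t/2$, then $H(y)\le C(1+y)(1+t)^{-3/2}$ by \eqref{e3}, and \eqref{pos} follows from \eqref{e2}.

Let $r<t/2$, and note that $e^{\lambda_*y}H(y)$ is non-decreasing. Let $\widehat\bQ$ be the law of the dual process. By \eqref{e3} and the duality identity for the killed process \cite[Lemma 3.4]{RSZ},
\[
\bE^t\xi_{t-r}\le C\int_0^\infty(1+y)^2H(y)\dd y=C\int_0^\infty e^{-\lambda_*z}\,\widehat\bQ_z[(1+\xi_r)^2;\tau>r]\dd z .
\]
Now \eqref{e2} gives \eqref{pos}.

\textbf{Step 2: occupation times.} Let $L^-_v$ be the measure of the set of $r\in[0,t]$ with $r\le r_v$ and $u_r<v$. Let $L^+_v$ be the measure of the set of $r\in[0,t]$ with $r>r_v$ and $u_r\ge v$.

For $r\le r_v$, the bounds \eqref{crude}, \eqref{inv} and \eqref{p32} give
\[
\bP^t(u_r<v)\le\frac{v\,p(x,t-r)}{g(r)p(x,t)}\le e^{-b(r_v-w_v-r)},\qquad w_v:=C\sqrt{1+r_v},
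\]
for a suitable constant $C$. Thus $L_v^-\le w_v+L_v'$, where $L'_v$ is the part of $L_v^-$ coming from $r\le r_v-w_v$. Lemma \ref{Locc} applies to $L'_v$ with $C_0=1$.

For $r>r_v$, the event $\{u_r\ge v\}$ implies $p(\xi_{t-r},r)\ge e^{\alpha r}v$, by \eqref{crude}. Given this event, the supermartingale property of $1/p$ shows that $p(\xi_{t-r_v},r_v)\ge e^{\alpha r}v/2$ with probability at least $1/2$. Since $p(y,r_v)\le e^{\lambda_*y-\gamma r_v}$, we obtain
\[
\bP^t(u_r\ge v)\le2\,\bP^t\bigl(\lambda_*\xi_{t-r_v}+\log2\ge\alpha(r-r_v)\bigr).
\]
Integrating over $r$ and using \eqref{pos} gives $\bE^tL_v^+\le C\sqrt{1+r_v}$.

\textbf{Step 3: conclusion.} For $0\le N\le t$ put
\[
X_N:=\int_0^N\bigl(\varphi(e^{-br})-\varphi(u_r)\bigr)\dd r .
\]
By Lemma \ref{LFK}, we must show that $\bE^te^{X_t}$ has a finite positive limit that does not depend on $x$. Both $e^{-br}$ and $u_r$ are at most $e^{-\alpha r}$. Hence
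\[
|X_t-X_N|\le\int_{(0,e^{-\alpha N}]}(L_v^-+L_v^+)\,\nu(\mathrm dv),\qquad X_N\le\int L_v^-\,\nu(\mathrm dv).
\]
By Step 2 and \eqref{sq}, $\sup_t\bE^t|X_t|<\infty$, and $\sup_{t\ge N}\bE^t|X_t-X_N|\to0$ as $N\to\infty$.

Choose $v_0$ as in Lemma \ref{Locc}. For $v>v_0$ we have $L_v^-\le r_{v_0}$, and for $v\le v_0$ we use $L_v^-\le w_v+L'_v$. Together with \eqref{sq}, this gives $\sup_{N\le t}\bE^te^{2X_N}<\infty$. Consequently,
\[
\sup_{t\ge N}\bigl|\bE^te^{X_t}-\bE^te^{X_N}\bigr|\to0\qquad\text{as }N\to\infty .
\]
For fixed $N$, the Markov property and Lemma \ref{LFK} give
\[
\bE^te^{X_N}=e^{\int_0^N\varphi(e^{-br})\dd r}\,\varrho_N(x,t).
\]
By Theorem \ref{TL}, this converges as $t\to\infty$ to a limit independent of $x$. Hence so does $\bE^te^{X_t}$. The limit is finite, and it is positive by Jensen's inequality.
\end{proof}

\end{document}
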